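\documentclass{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Om}{\Omega}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\emb}{\hookrightarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spann}{span}

\title{A Short Proof of the Smoothness Threshold for\\ Intermediate Reproducing Kernel Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sch\"olpple and Steinwart determined, apart from limiting cases, which embeddings between Besov and Triebel-Lizorkin spaces on a bounded domain factor through a Hilbert space. This decides which pairs of these spaces enclose a reproducing kernel Hilbert space. We give a short proof of their theorem. The necessary condition is read off from the Fourier-analytic definition of the spaces by means of Parseval's identity and the Cauchy-Schwarz inequality. The argument also covers targets of zero or negative smoothness, and for bounded kernels the same test functions exclude the critical smoothness $d/2$.
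\end{abstract}

\textbf{Mathematical Subject Classification (2010).} Primary 46E22; Secondary 46E35, 47A68.

\textbf{Key Words.} Reproducing kernel Hilbert spaces, Factorization through Hilbert spaces, Besov spaces, Triebel-Lizorkin spaces, Dirichlet kernel.

\section{Introduction}\label{sec:intro}

Kernel methods work with a reproducing kernel Hilbert space (RKHS) that has to meet two competing demands. It should contain a given class $E$ of target functions, and its own elements should have some regularity, such as boundedness, which is described by a larger space $F$. This leads to the following problem.

\begin{question}
For which Banach spaces of functions $E\subset F$ can one find an RKHS $H$ with
\begin{align}\label{eq:question}
E\subset H\subset F\,?
\end{align}
\end{question}

Steinwart \cite{St20} showed that no RKHS contains all continuous functions on an uncountable compact metric space. The general problem was posed by Sch\"olpple and Steinwart \cite{ScSt}, and a variant for $L_p$-type spaces is studied in \cite{LuLiDu} by means of metric entropy. The main result of \cite{ScSt}, its Theorem 21, concerns Besov and Triebel-Lizorkin spaces on a smooth bounded domain in $\Rd$. If $E$ and $F$ have smoothness $s>t>0$ and integration indices $p_1$ and $p_2$, it identifies
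\begin{align}\label{eq:threshold}
(d/p_1-d/2)_+ + (d/2-d/p_2)_+
\end{align}
as the critical value of $s-t$. Above this value, the classical embedding theorems place a Hilbert space between $E$ and $F$. The substance of the result is that below it there is none.

In \cite{ScSt}, this negative part is first shown for Slobodeckij spaces. Bump functions are placed on a packing, the singular double integrals of their signed sums are estimated from both sides, and a type 2 argument is combined with a cotype 2 argument. General spaces are then approximated by Slobodeckij spaces, which is where $t>0$ is needed. Alternatively, one could pass to sequence spaces, in the spirit of K\"onig's work on limit orders of operator ideals \cite{Ko}, but this moves the work into a discretization theorem.

The proof given here needs none of these steps. We test a factorization on the modulations $e^{ik\cdot x}g(x)$ of a single band-limited function $g$, with $k$ in one dyadic annulus, and make three observations:
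\begin{itemize}
\item On the span of these functions, every Besov or Triebel-Lizorkin norm on $\Rd$ is by definition a multiple of an $L_p$-norm.
\item For a linear map from this span into a Hilbert space, the sum of the squared norms of their images can also be computed on translates of a Dirichlet kernel.
\item Applying this to the first factor gives the first summand of \eqref{eq:threshold}, applying it to the adjoint of the second factor gives the other, and the Cauchy-Schwarz inequality adds them.
\end{itemize}
All parameters are treated at once, and the restriction $t>0$ disappears. For the companion result on bounded kernels \cite[Thm.~22]{ScSt}, we also settle the limiting case left open there.

The individual tools are classical. Averaging over translations and bounding a trace by two Hilbert-Schmidt norms are standard in Banach space theory, see e.g.~\cite{DiJaTo,Wo}, and exponentials and Dirichlet kernels are the usual test functions of trigonometric approximation. Our treatment of bounded kernels rests on the Hilbert-Schmidt property of the map $H\to L_2$, see \cite[Thm.~4.27]{StCh}. That property is used in \cite{St24} for a related obstruction concerning the paths of Gaussian processes.

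Section \ref{sec:prelim} introduces the spaces, Section \ref{sec:results} states the results, and Section \ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

For $p\in[1,\infty]$, let $p'$ be the conjugate exponent and $\norm\cdot_p$ be the norm of $L_p(\Rd)$. We write $a_+:=\max\{a,0\}$ and
\begin{align*}
\sigma(p):=(d/p-d/2)_+\,,
\end{align*}
so that \eqref{eq:threshold} equals $\sigma(p_1)+\sigma(p_2')$. For $\eta\in\Rd$ we set $e_\eta(x):=e^{i\eta\cdot x}$. The Fourier transform is normalized such that $\psi=\int\hat\psi(\eta)e_\eta\,d\eta$ for all $\psi$ in the Schwartz space $\calS$. For a distribution $f$ and a test function $\psi$ we write $(f,\psi):=f(\bar\psi)$, which is $\int f\bar\psi\,dx$ if $f$ is a function. The spaces $\ell_\infty(\Om)$ of bounded functions and $C^0(\Om)$ of bounded continuous functions carry the supremum norm.

An operator $E\to F$ between Banach spaces is \emph{2-factorable} if it equals $VU$ for some Hilbert space $H$ and bounded linear operators $U:E\to H$ and $V:H\to F$. The link to \eqref{eq:question} is the following fact from \cite[Thm.~6]{ScSt}, which we reprove for completeness.

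\begin{lemma}\label{lem:rkhs}
Let $E\subset F$ be Banach spaces of functions with continuous point evaluations. Then some RKHS satisfies \eqref{eq:question} if and only if the inclusion map $E\to F$ is 2-factorable.
\end{lemma}

Let us recall the definition of the spaces from \cite[Sect.~2.3.1 and 3.2.2]{Tr}. Fix a real, even, smooth function $\varphi_0$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. Put $\varphi_l(\xi):=\varphi_0(2^{-l}\xi)-\varphi_0(2^{1-l}\xi)$ for $l\ge1$, and $\Delta_lf:=(\varphi_l\hat f)^\vee$ for $l\ge 0$. For $s\in\R$ and $p,q\in[1,\infty]$, the Besov space $B^s_{p,q}(\Rd)$ and, if $p<\infty$, the Triebel-Lizorkin space $F^s_{p,q}(\Rd)$ consist of the tempered distributions $f$ with finite norm
\begin{align*}
\bigl\Vert(2^{ls}\norm{\Delta_lf}_p)_{l\ge0}\bigr\Vert_{\ell_q}\,,
\qquad\text{respectively}\qquad
\bigl\Vert\,\norm{(2^{ls}\Delta_lf)_{l\ge0}}_{\ell_q}\bigr\Vert_p\,.
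\end{align*}
Each of the letters $X$ and $Y$ stands for $B$ or $F$. For open $\Om\subset\Rd$, the space $X^s_{p,q}(\Om)$ consists of the restrictions to $\Om$ and carries the quotient norm. In particular, $H^u_2(\Om):=F^u_{2,2}(\Om)$ is a Hilbert space.

Two consequences of the definition will be used. First,
\begin{align}\label{eq:sandwich}
\sup_{l\ge0}2^{ls}\norm{\Delta_lf}_p\le\norm f_{X^s_{p,q}(\Rd)}\le\sum_{l\ge0}2^{ls}\norm{\Delta_lf}_p\,.
\end{align}
Second, on the annulus $R_j:=\{\frac34\, 2^j\le|\xi|\le2^j\}$, $j\ge1$, we have $\varphi_j=1$, while all other $\varphi_l$ vanish. Hence
\begin{align}\label{eq:block}
\norm h_{X^s_{p,q}(\Rd)}=2^{js}\norm h_p\qquad\text{for all $h\in\calS$ with $\supp\hat h\subset R_j$.}
\end{align}

The positive statements rely, as in \cite{ScSt}, on the classical embedding theorem \cite[Thm.~3.3.1]{Tr}: if $\Om$ is a smooth bounded domain and $s>t$, then
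\begin{alignat}{2}
F^s_{p_1,q_1}(\Om)&\emb F^t_{p_2,q_2}(\Om)\qquad&&\text{if } s-t\ge d/p_1-d/p_2\,,\label{eq:embF}\\
X^s_{p_1,q_1}(\Om)&\emb Y^t_{p_2,q_2}(\Om)\qquad&&\text{if } s-t> d/p_1-d/p_2\,.\label{eq:embX}
\end{alignat}
There, \eqref{eq:embX} is stated for $X=Y=B$. The other cases follow since \eqref{eq:sandwich} gives $B^s_{p,1}\emb X^s_{p,q}\emb B^s_{p,\infty}$.

We work with complex scalars. This covers the spaces of real-valued elements too, since embeddings restrict to them and a real 2-factorization extends to the complexifications.

\section{Results for Besov and Triebel-Lizorkin Spaces}\label{sec:results}

We begin with the main theorem. In \cite[Thm.~21]{ScSt} it is stated for $t\ge0$, and its second part for $t>0$.

\begin{theorem}\label{thm:main}
Let $\Om\subset\Rd$ be a smooth bounded domain and $t<s$ be real numbers. Assume that $s-t>d/p_1-d/p_2$, where equality is also allowed if $X=Y=F$. Then $X^s_{p_1,q_1}(\Om)\emb Y^t_{p_2,q_2}(\Om)$, and we have:
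\begin{enumerate}
\item \textbf{Sufficient condition.} If $s-t>\sigma(p_1)+\sigma(p_2')$, then
\begin{align*}
X^s_{p_1,q_1}(\Om)\emb H^u_2(\Om)\emb Y^t_{p_2,q_2}(\Om)
\end{align*}
for every $u\in(t+\sigma(p_2'),s-\sigma(p_1))$. For $X=Y=F$, every $u\in[t+\sigma(p_2'),s-\sigma(p_1)]\setminus\{s,t\}$ is admissible.
\item \textbf{Necessary condition.} If $X^s_{p_1,q_1}(\Om)\emb Y^t_{p_2,q_2}(\Om)$ is 2-factorable, then
\begin{align*}
s-t\ge\sigma(p_1)+\sigma(p_2')=(d/p_1-d/2)_++(d/2-d/p_2)_+\,.
\end{align*}
\end{enumerate}
\end{theorem}

The Slobodeckij spaces considered in \cite[Thm.~20]{ScSt} are Triebel-Lizorkin spaces, so that result is included. The next theorem is \cite[Thm.~22]{ScSt} with ``$\ge$'' improved to ``$>$'' in the necessary condition.

\begin{theorem}\label{thm:bounded}
Let $\Om\subset\Rd$ be a smooth bounded domain and $s>d/p$. Then $X^s_{p,q}(\Om)\emb C^0(\Om)$, and we have:
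\begin{enumerate}
\item \textbf{Sufficient condition.} If $s>\sigma(p)+d/2$, then $X^s_{p,q}(\Om)\emb H^u_2(\Om)\emb C^0(\Om)$ for every $u\in(d/2,s-\sigma(p))$.
\item \textbf{Necessary condition.} If the embedding of $X^s_{p,q}(\Om)$ into $C^0(\Om)$ or into $\ell_\infty(\Om)$ is 2-factorable, then $s>\sigma(p)+d/2$.
\end{enumerate}
\end{theorem}

Note that $\sigma(p)+d/2=\max\{d/p,d/2\}$, and that an RKHS has a bounded kernel exactly if it is contained in $\ell_\infty(\Om)$, see \cite[Lem.~4.23]{StCh}. By Lemma \ref{lem:rkhs}, a space $X^s_{p,q}(\Om)$ with $s>d/p$ therefore lies in an RKHS with bounded kernel if and only if $s>d/2$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:prelim}}

\begin{proof}[Proof of Lemma \ref{lem:rkhs}]
The inclusions in \eqref{eq:question} are bounded by the closed graph theorem, so they form a 2-factorization. Conversely, let the inclusion map be $VU$. As is usual for operator ranges, transfer the inner product of $(\ker V)^\perp$ to $\ran V$ by means of $V$. The resulting Hilbert space embeds continuously into $F$, so it is an RKHS, and it contains $VUE=E$.
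\end{proof}

\subsection{Proofs for Section \ref{sec:results}}

Fix a non-zero $g\in\calS$ such that $\hat g$ is supported in the unit ball. After a translation, $g$ does not vanish identically on $\Om$. Hence there is a real $\chi\in C_c^\infty(\Om)$, supported in a cube of side length $2\pi$, with $\int\chi|g|^2\,dx=1$. The functions $g_k:=e_kg$ then satisfy
\begin{align}\label{eq:one}
(g_k,\chi g_k)=1\,,\qquad\qquad k\in\Zd.
\end{align}
The support of $\hat g_k$ lies within distance $1$ of $k$, and $R_j$ contains a ball of radius $2^{j-3}$. For all sufficiently large $j$ we can thus choose a lattice cube $\Lambda_j\subset\Zd$, that is, a translate of $\{1,\dots,N_j\}^d$, such that $c\,2^j\le N_j\le2^j$ and
\begin{align*}
\supp\hat g_k\subset R_j\,,\qquad\qquad k\in\Lambda_j.
\end{align*}
Here $c>0$ depends only on $d$. We consider only such $j$ and put
\begin{align*}
n_j:=|\Lambda_j|=N_j^d\qquad\text{and}\qquad E_j:=\spann\{g_k:k\in\Lambda_j\}\,.
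\end{align*}
The constants hidden in $\lesssim$ may depend on the spaces, on $g$ and $\chi$, and on a given factorization, but not on $j$.

The following lemma is the source of both summands in \eqref{eq:threshold}.

\begin{lemma}\label{lem:parseval}
Let $p\in[1,\infty]$, $H$ be a Hilbert space, and $T:E_j\to H$ be linear with $\norm{Th}_H\le M\norm h_p$ for all $h\in E_j$. Then
\begin{align*}
\Bigl(\frac1{n_j}\sum_{k\in\Lambda_j}\norm{Tg_k}_H^2\Bigr)^{1/2}\lesssim M\,j^d\,2^{-j\sigma(p)}\,.
\end{align*}
\end{lemma}

\begin{proof}
For $p\ge2$ this follows from $\norm{g_k}_p=\norm g_p$. For $p<2$, let $D:=\sum_{k\in\Lambda_j}e_k$ be the Dirichlet kernel and
\begin{align*}
h_y:=\sum_{k\in\Lambda_j}e^{-ik\cdot y}g_k=g\,D(\,\cdot-y)\,,\qquad\qquad y\in Q:=[-\pi,\pi]^d.
\end{align*}
The orthogonality of the exponentials gives
\begin{align}\label{eq:parseval}
\sum_{k\in\Lambda_j}\norm{Tg_k}_H^2=(2\pi)^{-d}\int_Q\norm{Th_y}_H^2\,dy\le M^2\sup_{y\in Q}\norm{h_y}_p^2\,.
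\end{align}
Summing geometric series yields $|D(x)|\le\prod_{\nu=1}^d\min\{N_j,\pi/|x_\nu|\}$ on $Q$, so that $\int_Q|D|\,dx\le(2\pi)^d(1+\log N_j)^d$. Since $D$ is periodic and $g$ decays rapidly, we find
\begin{align*}
\norm{h_y}_1\le\Bigl(\sum_{m\in\Zd}\sup_{Q+2\pi m}|g|\Bigr)\int_Q|D|\,dx\lesssim j^d\,.
\end{align*}
Together with $\norm{h_y}_\infty\le n_j\norm g_\infty$, this shows $\norm{h_y}_p\lesssim j^dn_j^{1-1/p}$. Insert this into \eqref{eq:parseval} and use $n_j^{1/2-1/p}\lesssim2^{-j\sigma(p)}$.
\end{proof}

The second lemma is the dual counterpart of \eqref{eq:block} on $\Om$. It is a weak form of the well-known fact that test functions are pointwise multipliers \cite[Sect.~2.8.2]{Tr}, and we prove it directly.

\begin{lemma}\label{lem:dual}
For all $f\in Y^t_{p,q}(\Om)$ and $h\in E_j$ we have $|(f,\chi h)|\lesssim2^{-jt}\norm f_{Y^t_{p,q}(\Om)}\norm h_{p'}$.
\end{lemma}

\begin{proof}
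As $\supp\chi\subset\Om$, we may replace $f$ by an extension and assume $\norm f_{Y^t_{p,q}(\Rd)}\le1$. Let $\eta\in\Rd$ and $L:=8(1+|\eta|)$. Since $\sum_l\varphi_l=1$, we have
\begin{align*}
(f,e_\eta h)=\sum_l(\Delta_lf,e_\eta h)\,,
\end{align*}
where only those $l$ contribute for which $\xi+\eta\in\supp\varphi_l$ for some $\xi\in R_j$. In this case $1+|\xi|\in[2^{j-1},2^{j+2}]$ and $1+|\xi+\eta|\in[2^{l-1},2^{l+2}]$. These two numbers differ by a factor of at most $1+|\eta|$, so $2^{|l-j|}\le L$. There are at most $L$ such $l$, and by \eqref{eq:sandwich} each of them satisfies $\norm{\Delta_lf}_p\le2^{-lt}\le L^{|t|}2^{-jt}$. H\"older's inequality now gives
\begin{align*}
|(f,e_\eta h)|\le\bigl(8(1+|\eta|)\bigr)^{|t|+1}\,2^{-jt}\norm h_{p'}\,.
\end{align*}
The assertion follows because $\chi h=\int\hat\chi(\eta)\,e_\eta h\,d\eta$, with convergence in $\calS$, and $\hat\chi$ decays rapidly.
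\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The embedding exists by \eqref{eq:embF} and \eqref{eq:embX}.

\emph{i)} For $u$ in the open interval we have $s-u>\max\{0,d/p_1-d/2\}$ and $u-t>\max\{0,d/2-d/p_2\}$, so \eqref{eq:embX} gives both embeddings. At an endpoint different from $s$ and $t$ we still have $t<u<s$ and the corresponding weak inequalities, so \eqref{eq:embF} applies if $X=Y=F$.

\emph{ii)} Let the embedding be $VU$, where $U:X^s_{p_1,q_1}(\Om)\to H$ and $V:H\to Y^t_{p_2,q_2}(\Om)$. We write $Uh$ for $U(h|_\Om)$. The Riesz representation theorem defines a linear map $W:E_j\to H$ by
\begin{align*}
\scal v{Wh}_H=(Vv,\chi h)\,,\qquad\qquad v\in H.
\end{align*}
By \eqref{eq:block} and Lemma \ref{lem:dual}, all $h\in E_j$ satisfy
\begin{align*}
\norm{Uh}_H\lesssim2^{js}\norm h_{p_1}\qquad\text{and}\qquad\norm{Wh}_H\lesssim2^{-jt}\norm h_{p_2'}\,.
\end{align*}
Moreover, $\scal{Ug_k}{Wg_k}_H=(g_k,\chi g_k)=1$. The Cauchy-Schwarz inequality and Lemma \ref{lem:parseval}, applied to $U$ and to $W$, thus yield
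\begin{align*}
1=\frac1{n_j}\sum_{k\in\Lambda_j}\scal{Ug_k}{Wg_k}_H\lesssim j^{2d}\,2^{j(s-t-\sigma(p_1)-\sigma(p_2'))}\,.
\end{align*}
Letting $j\to\infty$ shows $s-t\ge\sigma(p_1)+\sigma(p_2')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
For $f\in B^0_{\infty,1}(\Rd)$ the series $\sum_l\Delta_lf$ converges uniformly. Hence \eqref{eq:embX} gives $X^s_{p,q}(\Om)\emb B^0_{\infty,1}(\Om)\emb C^0(\Om)$.

\emph{i)} The first embedding is \eqref{eq:embX}, and the second is a special case of the one just shown.

\emph{ii)} Since $s>d/p$, it suffices to show $s>d/2$. Let $VU$ be a 2-factorization through $H$. Replacing $H$ by the closure of $\ran U$, we may assume that $V$ maps into $C^0(\Om)$, which is closed in $\ell_\infty(\Om)$. For $k\in\Zd$, define $w_k\in H$ by $\scal v{w_k}_H=(Vv,\chi g_k)$. Bessel's inequality on a cube of side length $2\pi$ containing $\supp\chi$ gives
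\begin{align*}
\sum_{k\in\Zd}|\scal v{w_k}_H|^2\le(2\pi)^d\int_\Om|Vv|^2|\chi g|^2\,dx\,,\qquad\qquad v\in H.
\end{align*}
For finite $K\subset\Zd$, we sum this over an orthonormal basis $(v_i)$ of $\spann\{w_k:k\in K\}$. The functional $v\mapsto(Vv)(x)$ has norm at most $\norm V$, so $\sum_i|(Vv_i)(x)|^2\le\norm V^2$ for all $x\in\Om$. We obtain
\begin{align*}
\sum_{k\in K}\norm{w_k}_H^2\le(2\pi)^d\norm V^2\norm{\chi g}_2^2\,.
\end{align*}
On the other hand, \eqref{eq:one} and \eqref{eq:block} give $1=\scal{Ug_k}{w_k}_H\lesssim2^{js}\norm{w_k}_H$ for $k\in\Lambda_j$. The sets $\Lambda_j$ are disjoint because the annuli $R_j$ are, and therefore $\sum_jn_j2^{-2js}<\infty$. As $n_j\ge c^d2^{jd}$, this forces $s>d/2$.
\end{proof}

\end{document}
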